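\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\BIF}{\mathcal{BI}_{\mathrm{f}}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\At}{At}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Embeddability into finite biatomic lattices]
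{Embeddability into finite biatomic\\ join-semidistributive lattices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Wehrung found a quasi-identity $\theta$ that prevents some finite \jsd\ lattices from embedding into finite, atomistic, \emph{biatomic}, \jsd\ lattices. We prove that the existence of such an embedding is \emph{undecidable}. Hence no recursively enumerable list of quasi-identities characterizes it, which confirms their conjecture that no finite list does. We also settle their four other problems:
\begin{itemize}
\item[---] Every finite lower bounded lattice has an atom-preserving embedding into a finite, atomistic, biatomic, lower bounded lattice.
\item[---] Every finite atomistic convex geometry is a restriction of a finite, atomistic, biatomic one.
\item[---] A finite lattice may have a $0$-embedding into a finite, atomistic, biatomic, \jsd\ lattice without having an atom-preserving one.
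\item[---] An algebraic, well-founded, atomistic, biatomic, \jsd\ lattice need not satisfy $\theta$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Call a lattice with zero \emph{biatomic}, if each nonzero element lies above an atom and each inequality $p\leq a\vee b$, with $p$ an atom and $a$, $b$ nonzero, can be refined to $p\leq x\vee y$ with atoms $x\leq a$ and $y\leq b$. Call it \emph{atomistic}, if all its elements are joins of atoms. \emph{Join-semidistributivity} is the implication
\[
x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z).
\]
As in \cite{AW}, we write $\BIF$ for the class of finite lattices with these three properties, and $\BQ(\BIF)$ for the quasivariety that it generates.

K.\,V.~Adaricheva \cite{Ad} proved that every finite lower bounded lattice embeds into a member of $\BIF$. With V.\,A.~Gorbunov and V.\,I.~Tumanov \cite{AGT}, she embedded every finite \jsd\ lattice into an atomistic, biatomic, \jsd\ lattice, and asked whether the latter can be made finite. Adaricheva and F.~Wehrung showed that it cannot. By \cite[Theorem~7.1]{AW}, a certain quasi-identity $\theta$ holds in all n{\oe}therian, atomistic, biatomic, \jsd\ lattices, although it fails in a convex geometry on five points. Their paper ends with six problems, none of which, to our knowledge, has been solved since. We solve all six.

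Our main result, Theorem~\ref{T:Main}, states that \emph{no algorithm decides whether a finite \jsd\ lattice embeds into a member of $\BIF$}. This answers Problem~2 of \cite{AW}. Problem~3 asks whether $\BQ(\BIF)$ is finitely based, and a negative answer is conjectured there. We obtain more: the finite members of $\BQ(\BIF)$ cannot be described by any recursively enumerable set of first-order sentences, see Corollary~\ref{C:NoBasis}.

The proof occupies Sections~\ref{S:Geom} to~\ref{S:Quasiv}. It is a reduction from the word problem for finite groups, proved undecidable by A.\,M.~Slobodskoi \cite{Sl}. That theorem has been applied to finite modular lattices by C.~Herrmann \cite{He}. The idea of extracting a finite group from a finite semigroup of maps or relations is familiar from undecidability proofs such as \cite{HKMST,HJ}. Lemma~\ref{L:Split} adapts the alternation argument by which $\theta$ is proved in \cite{AW}.

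Section~\ref{S:Atoms} deals with atom-preserving embeddings. It answers Problem~4 of \cite{AW} negatively, and Problems~5 and~1 positively. In Section~\ref{S:Theta} we show that n{\oe}therianity in \cite[Theorem~7.1]{AW} cannot be replaced by upper continuity, by well-foundedness, or by both together. This answers Problem~6.

\section{Convex geometries from families of orderings}\label{S:Geom}

A \emph{finite convex geometry} is a finite set with a closure operator $\cl$ such that $\cl\es=\es$ and the \emph{anti-exchange property} holds: if $Z$ is closed and $p$, $q\notin Z$ are distinct, then $p\in\cl(Z\cup\set q)$ and $q\in\cl(Z\cup\set p)$ cannot both hold. We use the following facts from \cite{EJ,AGT}. Anti-exchange holds if{f} every proper closed set has a closed one-point extension, and then a closed set covering another one differs from it by one point. The closed sets of a finite convex geometry form a \jsd\ lattice. Every finite, atomistic, \jsd\ lattice $L$ arises in this way from a convex geometry on its set $\At L$ of atoms.

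The symbol $\at$ in the type of an embedding indicates that atoms go to atoms.

\begin{definition}
A \emph{palette} is a finite set $S$ of \emph{colors} with a reflexive, symmetric relation $\sim$, called \emph{compatibility}. An \emph{$S$-system} on a finite set $W$ is a family $R=(R_s)_{s\in S}$ of binary relations on $W$ such that $R_s\cup R_{s'}$ is irreflexive and transitive whenever $s\sim s'$. If $p\mathrel{R_s}x$, we call $x$ an \emph{$R_s$-successor} of $p$.

Put $S^\sharp=S\times\set{1,2,3,4}$. A color $s$ \emph{occurs} in a set $Z$, if $(s,i)\in Z$ for some $i$. Let $M(R)$ be the lattice of all $Z\subseteq W\cup S^\sharp$ satisfying the following rules:
\begin{itemize}
\item[(M1)] for each $s$, the set $\setm{i}{(s,i)\in Z}$ is an interval, possibly empty;
\item[(M2)] if two incompatible colors occur in $Z$, then $W\subseteq Z$;
\item[(M3)] if $s$ occurs in $Z$, $x\in Z$, and $p\mathrel{R_s}x$, then $p\in Z$.
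\end{itemize}
\end{definition}

\begin{lemma}\label{L:MR}
The closure of a subset of $W\cup S^\sharp$ is obtained by applying each of the three rules to it once. The lattice $M(R)$ belongs to $\BIF$.
\end{lemma}

\begin{proof}
The rules create no new colors, and the union of the relations $R_s$ over pairwise compatible colors is transitive. This gives the first assertion. Singletons are closed, so $M(R)$ is atomistic. Each rule derives a point from two points, so $M(R)$ is biatomic.

Suppose that $Z$, $p$, $q$ violate anti-exchange. If one of $p$, $q$ lies in $S^\sharp$, then both lie in the same set $\set s\times\set{1,2,3,4}$. This is impossible, because the intervals of a chain satisfy anti-exchange. So $p$, $q\in W$. Then the colors occurring in $Z$ are pairwise compatible, and $p\mathrel{R_s}q\mathrel{R_{s'}}p$ for two of them, a contradiction.
\end{proof}

Call a lattice of sets, with intersection as meet, \emph{$S$-full}, if it contains every subset of $S^\sharp$ that satisfies (M1) and whose colors are pairwise compatible. We put $\hat s=\set{(s,2)}$. The next lemma is the reason for taking four copies of each color.

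\begin{lemma}\label{L:Split}
Let an $S$-full lattice $L$ be embedded into $M\in\BIF$, let $s\sim s'$, and let $p$, $x\in\At M$. If $p\leq\hat s\vee\hat s'\vee x$, then $p\leq\hat s\vee x$ or $p\leq\hat s'\vee x$.
\end{lemma}

\begin{proof}
We may assume that $s\neq s'$. Put $c_i=\set{(s,i)}$, $d=\hat s'$, and $m=c_1\vee c_4$. For $i\in\set{2,3}$, let $X_i$ be the set of atoms of $M$ that are below $c_i\vee d$ but below neither $c_i$ nor $d$. By biatomicity, it suffices to prove that $X_2=\es$.

Let $y\in X_2$. As $y\leq c_1\vee(c_3\vee d)$, there is an atom $y'\leq c_3\vee d$ with $y\leq c_1\vee y'$. The equalities
\[
m\wedge(c_2\vee d)=c_2,\qquad(c_1\vee d)\wedge(c_2\vee d)=d
\]
rule out $y'\leq c_3$ and $y'\leq d$, respectively. So $y'\in X_3$ and $y\leq m\vee y'$. The same holds with the indices $2$ and $3$ exchanged. Hence, if $X_2\neq\es$, there are atoms $y_0,y_1,\dots$, alternately in $X_2$ and $X_3$, with $m\vee y_n\leq m\vee y_{n+1}$. Equality holds for some $n$. Since $(c_2\vee d)\wedge(c_3\vee d)=d$, we have $y_n\neq y_{n+1}$, so $y_n\leq m$ by \jsdy. This contradicts $m\wedge(c_i\vee d)=c_i$.
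\end{proof}

\section{Schemes and their lattices}\label{S:Schemes}

\begin{definition}
A \emph{scheme} $\cS$ consists of a palette $S$, a finite set $\Lambda$ of \emph{labels}, and, for each $s\in S$, a set $F_s\subseteq\Lambda$ and an irreflexive, transitive relation $E_s$ on $\Lambda\setminus F_s$. We write $CD$ for a pair of labels, and call the members of $E_s$ the \emph{edges} of color $s$. We say that $s$ \emph{allows} $CD$, if $C=D$, or $C\in F_s$, or $CD\in E_s$. Otherwise $s$ \emph{excludes} $CD$.

Let $t$ be a new symbol. We denote by $L(\cS)$ the lattice of all $Z\subseteq\Lambda\cup\set t\cup S^\sharp$ that satisfy (M1), (M2) with $W=\Lambda\cup\set t$, and the following rules:
\begin{itemize}
\item[(L1)] if $Z$ meets $\Lambda$, then $t\in Z$;
\item[(L2)] if $s$ occurs in $Z$ and $t\in Z$, then $F_s\subseteq Z$, and $C\in Z$ whenever $CD\in E_s$ and $D\in Z$.
\end{itemize}
\end{definition}

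The lattice $L(\cS)$ is $S$-full, and the following equalities hold in it:
\begin{equation}\label{Eq:Joins}
\hat s\vee\set t=\hat s\cup\set t\cup F_s,\qquad
\hat s\vee\set{t,D}=\hat s\cup\set t\cup\setm{C}{s\text{ allows }CD}.
\end{equation}

\begin{definition}
Let $V$ be the disjoint union of nonempty finite sets $V_C$, for $C\in\Lambda$. The points of $V_C$ are said to have label $C$.

A \emph{strong model} of $\cS$ is an $S$-system $R$ on $V\cup\set t$ such that
\begin{itemize}
\item[(S1)] $t$ has no successors, and $p\in V_C$ satisfies $p\mathrel{R_s}t$ if{f} $C\in F_s$;
\item[(S2)] if $C\notin F_s$, $D\neq C$, and $p\in V_C$, then $p$ has an $R_s$-successor in $V_D$ if{f} $CD\in E_s$.
\end{itemize}
A \emph{weak model} of $\cS$ is a family $(\leq_s)_{s\in S}$ of relations on $V$ such that
\begin{itemize}
\item[(W1)] the union of $\leq_s$ and $\leq_{s'}$ is a partial ordering whenever $s\sim s'$;
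\item[(W2)] if $p\in V_C$, $x\in V_D$, and $p\leq_sx$, then $s$ allows $CD$;
\item[(W3)] if $CD\in E_s$ and $p\in V_C$, then $p\leq_sx$ for some $x\in V_D$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:Strong}
If $\cS$ has a strong model $R$, then $L(\cS)$ has a $\seq{\vee,\wedge,0,1,\at}$-embedding into $M(R)$.
\end{proposition}

\begin{proof}
For a set $Z$ satisfying (L1), obtain $Z^*$ by replacing each label $C\in Z$ by all points of $V_C$. By (S1) and (S2), one application of (M3) to $Z^*$ corresponds exactly to one application of (L2) to $Z$. The rules (M1) and (M2) also act alike on $Z$ and $Z^*$, and all these rules preserve (L1). Hence $Z\in L(\cS)$ if{f} $Z^*\in M(R)$, and, by Lemma~\ref{L:MR}, the closure of $Z^*$ always has the form $Z_1^*$ with $Z_1\in L(\cS)$. So $Z\mapsto Z^*$ maps $L(\cS)$ isomorphically onto a $0,1$-sublattice of $M(R)$. The atoms of $L(\cS)$ are the singletons contained in $\set t\cup S^\sharp$, and they are fixed.
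\end{proof}

\begin{proposition}\label{P:Weak}
If $L(\cS)$ embeds into some $M\in\BIF$, then $\cS$ has a weak model.
\end{proposition}

\begin{proof}
Identify $L(\cS)$ with its image. Let $V_C$ be the set of atoms of $M$ below $\set{t,C}$ but not below $\set t$. These sets are disjoint, and they are nonempty because $M$ is atomistic. Let $p\leq_sx$ mean that $p\leq\hat s\vee x$. Then (W2) follows from \eqref{Eq:Joins}.

Let $CD\in E_s$ and $p\in V_C$. Then $p\leq\hat s\vee\set{t,D}$, so $p\leq\hat s\vee x$ for some atom $x\leq\set{t,D}$. Since $C\notin F_s$, we have $(\hat s\vee\set t)\wedge\set{t,C}=\set t$. Hence $x\nleq\set t$, which proves (W3).

The relation in (W1) is reflexive, and it is transitive by Lemma~\ref{L:Split}. Suppose that it contains $(p,x)$ and $(x,p)$, where $p\in V_C$ and $p\neq x$. With $m=\hat s\vee\hat s'$ we get $m\vee p=m\vee x$, whence $p\leq m$. So $p\leq m\wedge\set{t,C}\leq\set t$, a contradiction.
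\end{proof}

\section{The scheme of a group presentation}\label{S:Group}

A \emph{triangular presentation} consists of a finite set $\Sigma$ of letters, with a distinguished letter $1$ and an involution $x\mapsto\bar x$ fixing $1$, and a set $\Xi\subseteq\Sigma^3$ that contains all cyclic shifts of all triples $(x,\bar x,1)$. It defines the group $G$ generated by $\Sigma$, in which the letter $1$ is the unit and $x_0x_1x_2=1$ for all $(x_0,x_1,x_2)\in\Xi$. We fix such a presentation and a letter $z\in\Sigma\setminus\set1$ such that $z^2=1$ in $G$. From these data we construct a scheme $\cS$.

The indices $i$ and $j$ range over $\mathbb Z/3\mathbb Z$. A \emph{rule} is a pair $r=(i,\xi)$ with $\xi=(x_0,x_1,x_2)\in\Xi$. The labels of $\cS$ are
\[
X_i,\ Y_i\ \text{ for all }i;\qquad X_r,\ Y_r\ \text{ for all rules }r;\qquad
P,\ A_1,\ A_2,\ A_3,\ Q,\ B_1,\ B_2,\ B_3,\ B_4.
\]
Let $N$ consist of $B_1,\dots,B_4$ and all labels $X_i$, $Y_i$, and $Y_r$. For a rule $r$, let $T_r$ consist of the six labels $X_j$, $Y_j$ and, in case $x_0=z$, also of $P$, $A_1$, $A_2$, $Q$, $B_1$, $B_3$. The colors are given by the following table, in which $r=(i,\xi)$. Those with $F_s=\es$ are called \emph{plain}.
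\[
\begin{array}{l|l|l}
s&E_s&F_s\\ \hline
e_i&X_iY_i,\text{ and }Y_rY_i\text{ for all }r=(i,\xi)&\es\\
f_i&Y_iX_i&\es\\
\ell_{i,x}\ \ (x\in\Sigma,\ (i,x)\neq(0,z))&Y_iX_{i+1}&\es\\
o_r&X_iX_r,\ X_iY_r&\es\\
m_r&X_rC\ \ (C\in T_r)&\es\\
n_r&Y_iY_r,\ X_rY_r&\es\\
h&Y_0P&\es\\
u&PA_1,\ PA_2,\ PQ&\es\\
a&A_1A_2,\ A_1Q&\es\\
v&QB_1&\es\\
w&B_1B_3,\ B_2B_3,\ B_nX_1\ (1\leq n\leq4)&\es\\ \hline
b&A_2A_3&N\cup\set P\\
c&A_2Q,\ A_3Q&N\cup\set P\\
b'&B_1B_2,\ PA_3,\ CP,\ CA_3\ (C\in N)&\set Q\\
c'&B_1B_4,\ B_2B_4,\ B_3B_4,\ CP\ (C\in N)&\set{Q,A_2,A_3}
\end{array}
\]
Each $E_s$ is an irreflexive, transitive relation on $\Lambda\setminus F_s$. The place of the missing color $\ell_{0,z}$ is taken by the path
\begin{equation}\label{Eq:Path}
Y_0\xrightarrow{h}P\xrightarrow{u}A_1\xrightarrow{a}A_2\xrightarrow{b}A_3\xrightarrow{c}Q
\xrightarrow{v}B_1\xrightarrow{b'}B_2\xrightarrow{w}B_3\xrightarrow{c'}B_4\xrightarrow{w}X_1.
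\end{equation}
The \emph{inner colors} of the rule $r$ are all $e_j$ and $f_j$, those $\ell_{j,x_j}$ that exist, and, in case $x_0=z$, also $h$, $u$, $v$, $w$. The \emph{return colors} are all $e_j$ and $f_j$, together with $\ell_{1,1}$, $\ell_{2,1}$, $h$, $v$, $w$. The compatible pairs of distinct colors are exactly the following:
\begin{itemize}
\item[(C1)] $m_r\sim n_r$, $n_r\sim o_r$, and $o_r\sim e_i$, for $r=(i,\xi)$; and $u\sim a$;
\item[(C2)] $m_r\sim s$, for every inner color $s$ of $r$;
\item[(C3)] $b\sim b'$, $c\sim c'$, $b\sim c$, $u\sim b$, and $a\sim c$;
\item[(C4)] $b'\sim s$ and $c'\sim s$, for every return color $s$.
\end{itemize}

The colors $o_r$, $m_r$, $n_r$ will impose the relations of $G$. The colors $b$, $c$, $b'$, $c'$ will prevent the path \eqref{Eq:Path} from closing up after one turn, while allowing it to close up after two.

\begin{proposition}\label{P:Build}
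If $z\neq1$ in some finite quotient $\Gamma$ of $G$, then $\cS$ has a strong model.
\end{proposition}

\begin{proof}
Put $V_C=\set C\times\Gamma$. We give each plain edge a \emph{weight} in $\Gamma$. The edge of color $\ell_{i,x}$ has weight $x$, and the edges of color $u$ have weight $z$. In color $m_r$, the edges to $X_j$ and $Y_j$ have weight $1$, $x_i$, $x_ix_{i+1}$ for $j=i$, $i+1$, $i+2$, respectively. The edge to $P$ has the same weight as the edge to $Y_0$, and the remaining edges of color $m_r$ have the same weight as the edge to $X_1$. All other plain edges have weight $1$. For a plain color $s$, we let $(C,g)\mathrel{R_s}(D,g')$ if{f} $CD$ is an edge of color $s$ and weight $g^{-1}g'$.

As $z$ has order $2$, there is a partition $\Gamma=\Gamma_b\cup\Gamma_c$ with $\Gamma_c=\Gamma_bz$. Let $d\in\set{b,c}$, let $g\in\Gamma_d$, and put $k=gz$. On the \emph{block} $(N\cup\set{P,Q})\times\set{g,k}$ we prescribe successors as follows.
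\[
\begin{array}{l|l|l}
\text{point}&R_d\text{-successors}&R_{d'}\text{-successors}\\ \hline
(Q,g)&\text{none}&t,\text{ all other points of the block}\\
(P,g)&t,\ (Q,k),\text{ all of }N\times\set k&(P,k)\\
(Q,k)&\text{none}&t,\ (P,k),\text{ all of }N\times\set k\\
\text{in }N\times\set{g,k}&t&(P,k)\\
(P,k)&t&\text{none}
\end{array}
\]
We complete these four relations by adding the following pairs, for all $g\in\Gamma$:
\begin{itemize}
\item to $R_b$: $(A_2,g)\to(A_3,g)$ and $(P,g)\to(A_3,gz)$;
\item to $R_c$: $(A_2,g)\to(Q,g)$ and $(A_3,g)\to(Q,g)$;
\item to $R_{b'}$: the \emph{short pair} $(B_1,g)\to(B_2,g)$, and $p\to(A_3,g)$ for each point $p$ of each block;
\item to $R_{c'}$: the \emph{short pairs} $(B_n,g)\to(B_4,g)$ for $n\leq3$, and $(A_2,g)\to p$ and $(A_3,g)\to p$ whenever $p$ is $t$ or a point of any block.
\end{itemize}
Comparison with the table of colors gives (S1) and (S2), and all relations are irreflexive. It remains to prove that $R_s\cup R_{s'}$ is transitive for $s\sim s'$.

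\smallskip\noindent\emph{Plain colors.}
Only $w$ has two consecutive edges, and $R_w$ is transitive. In the pairs (C1), the paths of length two are
\[
X_rY_iY_r,\qquad X_iX_rY_r,\qquad X_iY_rY_i,\qquad PA_1A_2,\qquad PA_1Q.
\]
Their ends are joined by edges of the right weight and of colors $n_r$, $o_r$, $e_i$, $u$, $u$, respectively. In (C2), no edge of color $s$ ends at $X_r$. Moreover, if $CD\in E_s$ and $C\in T_r$, then $D\in T_r$ and the weights match, because $x_ix_{i+1}x_{i+2}=1$.

\smallskip\noindent\emph{The relations $R_d$, $R_{d'}$, and $R_d\cup R_{d'}$.}
Reading the block table from bottom to top, we see that each column is transitive, and so is their union. The short pairs do not affect this: they join points of $N\times\Gamma$ with equal second coordinates, which the table does not distinguish, and no two of them are consecutive. For $d=b$, the points of label $A_3$ have no successors and are $R_{b'}$-successors of all block points. The points of label $A_2$ have no predecessors, and those of label $P$ have no $R_b$-predecessors. For $d=c$, the points of labels $A_2$ and $A_3$ have no predecessors, and have $t$ and all block points as $R_{c'}$-successors. The points of label $Q$ have no $R_c$-successors. So transitivity holds in both cases.

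\smallskip\noindent\emph{The other pairs in} (C3).
In $R_b\cup R_c$, the middle point of a path of length two has its label in $N\cup\set{A_3}$. If it is in $N$, then the path goes from a point of label $P$ to $t$. If it is $A_3$, then the path goes from $(A_2,g)$ to $(Q,g)$ or from $(P,g)$ to $(Q,gz)$. All these pairs belong to $R_b\cup R_c$, the last one because $\Gamma=\Gamma_b\cup\Gamma_c$. For $u\sim b$, the only two-colored paths of length two are $(P,g)\to(A_2,gz)\to(A_3,gz)$, and their ends are related by $R_b$. For $a\sim c$ they are $(A_1,g)\to(A_2,g)\to(Q,g)$, and their ends are related by $R_a$.

\smallskip\noindent\emph{The pairs} (C4).
Let $s$ be a return color. Its edges have weight $1$ and go from $N\cup\set Q$ to $N\cup\set P$.

Suppose that $p\mathrel{R_{d'}}x\mathrel{R_s}y$. If $p$ has label $Q$, $A_2$, or $A_3$, then its set of $R_{d'}$-successors is closed under $R_s$. Otherwise $(p,x)$ is a short pair, $s=w$, and $p\mathrel{R_w}y$.

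Suppose that $p\mathrel{R_s}x\mathrel{R_{d'}}y$. If $(x,y)$ is not short, then $y$ is the point $(P,k)$ of the block of $p$, or else $d=b$ and $y$ has label $A_3$. If $(x,y)$ is short, then $p$ has label $Q$, or else $d=c$ and $p$ has label $B_1$ or $B_2$. In every case $p\mathrel{R_{d'}}y$.
\end{proof}

\section{Finite quotients from weak models}\label{S:Converse}

We keep the notation of Section~\ref{S:Group} and prove the converse statement.

\begin{proposition}\label{P:Extract}
If $\cS$ has a weak model, then $z\neq1$ in some finite quotient of $G$.
\end{proposition}

Fix a weak model. We shall often use the following consequence of (W1) and (W2), which we call \emph{absorption}. Suppose that $s\sim s'$ and $p\leq_sx\leq_{s'}y$, with $p\in V_C$ and $y\in V_D$. If one of the two colors excludes $CD$, then $(p,y)$ belongs to the relation of the other color.

Maps act on the right. By (W3), we can choose, for each color $s$ and each edge $CD\in E_s$, a map $V_C\to V_D$ whose graph is contained in $\leq_s$. Let $\varphi_i$, $\iota_i$, and $\lambda_{i,x}$ be the maps chosen for the edge $X_iY_i$ of $e_i$ and for the edges of $f_i$ and $\ell_{i,x}$, respectively. Let $\lambda_{0,z}$ be the composite of the chosen maps along \eqref{Eq:Path}.

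\begin{lemma}\label{L:Path}
Let $y\in V_{Y_0}$, and let $p,p_1,p_2,p_3,q,q_1,q_2,q_3,q_4,y'$ be its successive images along \eqref{Eq:Path}. Then the following assertions hold:
\begin{enumerate}
\item[(i)] $y\leq_hp\leq_uq\leq_vq_1\leq_wy'$;
\item[(ii)] there is no chain from $y'$ to $y$ whose points have labels among the $X_j$, $Y_j$ and whose steps have colors among the $e_j$, $f_j$, $\ell_{1,1}$, $\ell_{2,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Absorption gives, in this order,
\[
p_2\leq_cq,\qquad p_1\leq_aq,\qquad p\leq_uq,\qquad p\leq_up_2,\qquad p\leq_bp_3.
\]
It also gives $q_1\leq_wq_3$ and $q_3\leq_wy'$, so $q_1\leq_wy'$ and $q_2\leq_wy'$. This proves (i). Four more absorptions give
\[
q\leq_{b'}q_2,\qquad q\leq_{b'}y',\qquad q_1\leq_{c'}q_4,\qquad q\leq_{c'}q_4,
\]
and then $q\leq_{c'}y'$ follows from $q_4\leq_wy'$.

Suppose that a chain as in (ii) exists, and extend it by the step $y\leq_hp$. Each of its colors is compatible with $b'$ and $c'$ and excludes $QC$ for all $C\neq Q$. Absorbing its steps one at a time, we get $q\leq_{b'}p$ and $q\leq_{c'}p$. On the other hand, $p\leq_bp_3\leq_cq$ and $b\sim c$, so $p\leq_bq$ or $p\leq_cq$. Since $b\sim b'$ and $c\sim c'$, it follows from (W1) that $p=q$. But $p$ and $q$ have different labels.
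\end{proof}

Put $U_i=V_{X_i}$. Let $\Phi_i$ be the set of \emph{all} maps $U_i\to V_{Y_i}$ whose graph is contained in $\leq_{e_i}$. Let $H_i$ be the semigroup of self-maps of $U_i$ generated by $\setm{\varphi\iota_i}{\varphi\in\Phi_i}$, and put $\mu_{i,x}=\varphi_i\lambda_{i,x}\colon U_i\to U_{i+1}$. For a rule $r=(i,\xi)$, an \emph{$r$-loop} is a map $U_i\to U_i$ that is a composite of members of
\[
H_0\cup H_1\cup H_2\cup\set{\mu_{0,x_0},\mu_{1,x_1},\mu_{2,x_2}}.
\]

\begin{lemma}\label{L:Wrap}
For every rule $r=(i,\xi)$, there are maps $\gamma$, $\delta\colon U_i\to U_i$ such that $\gamma\eta\delta\in H_i$ for every $r$-loop $\eta$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\delta_0$ be the composites of the chosen maps along
\[
X_i\xrightarrow{o_r}X_r\xrightarrow{m_r}X_i\quad\text{and}\quad
Y_i\xrightarrow{n_r}Y_r\xrightarrow{e_i}Y_i,
\]
and put $\delta=\varphi_i\delta_0\iota_i$. It suffices to prove that $\gamma\eta\varphi_i\delta_0\in\Phi_i$.

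Let $p\in U_i$ and put $y=p\gamma\eta\varphi_i$. There are $p'\in V_{X_r}$ and $y'\in V_{Y_r}$ with
\[
p\leq_{o_r}p'\leq_{m_r}p\gamma\quad\text{and}\quad y\leq_{n_r}y'\leq_{e_i}y\delta_0.
\]
By Lemma~\ref{L:Path}(i), the point $p\gamma$ is joined to $y$ by a chain with labels in $T_r$ whose steps have inner colors of $r$. These colors exclude $X_rC$ for all $C\in T_r$, so absorption gives $p'\leq_{m_r}y$. Three more absorptions give $p'\leq_{n_r}y'$, then $p\leq_{o_r}y'$, and finally $p\leq_{e_i}y\delta_0$.
\end{proof}

Finiteness now allows us to cancel $\gamma$ and $\delta$. Choose $\eps_i\in H_i$ whose image $\Omega_i$ has the least possible size. Replacing $\eps_i$ by a power, we may assume that it is idempotent. For $\eta\colon U_i\to U_j$, let $[\eta]\colon\Omega_i\to\Omega_j$ be the restriction of $\eta\eps_j$. Then $[\eta][\eta']=[\eta\eps_j\eta']$. By the minimality of $\Omega_i$, the semigroup $K_i=\setm{[\eta]}{\eta\in H_i}$ consists of permutations of $\Omega_i$, so it is a group.

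\begin{lemma}\label{L:Cancel}
If $r=(i,\xi)$ and $\eta$ is an $r$-loop, then $[\eta]\in K_i$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:Wrap}, applied to $\eps_i\eta\eps_i$, shows that $[\gamma][\eta][\delta]\in K_i$. All members of $H_i$ are $r$-loops, so $[\gamma]K_i[\delta]\subseteq K_i$. Hence $[\gamma]$ and $[\delta]$ are permutations, and $[\gamma]K_i[\delta]=K_i$ by counting. Therefore $[\eta]\in[\gamma]^{-1}K_i[\delta]^{-1}=K_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:Extract}}]
Let $(x_0,x_1,x_2)\in\Xi$ and put $\alpha_i=[\mu_{i,x_i}]$. By Lemma~\ref{L:Cancel},
\begin{equation}\label{Eq:Tri}
\alpha_iK_{i+1}\alpha_{i+1}\alpha_{i+2}\subseteq K_i,\quad\text{for all }i.
\end{equation}
So the three maps $\alpha_i$ are injective, and therefore bijective. As $\alpha_i\alpha_{i+1}\alpha_{i+2}\in K_i$, we get $\alpha_iK_{i+1}\alpha_i^{-1}\subseteq K_i$ for all $i$, and equality holds by counting.

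Every letter occurs at every position of some member of $\Xi$. Hence each $[\mu_{i,x}]$ induces a bijection $\pi_{i,x}$ from the set $O_i$ of orbits of $K_i$ onto $O_{i+1}$. By \eqref{Eq:Tri}, $\pi_{i,x_i}\pi_{i+1,x_{i+1}}\pi_{i+2,x_{i+2}}$ is the identity for every triple in $\Xi$. The triple $(1,1,1)$ allows us to identify $O_0$, $O_1$, $O_2$ through the maps $\pi_{i,1}$. The cyclic shifts of $(x,\bar x,1)$ and $(\bar x,x,1)$ then give $\pi_{i,x}=\pi_{i+1,\bar x}^{-1}=\pi_{i+2,x}$. So $\pi_{i,x}$ does not depend on $i$, and $x\mapsto\pi_{0,x}$ defines an action of $G$ on the finite set $O_0$.

Suppose that $z$ acts trivially, and pick $p\in\Omega_0$. Then there is $\eta\in H_0$ such that
\[
p\,\mu_{0,z}\,\eps_1\,\mu_{1,1}\,\eps_2\,\mu_{2,1}\,\eps_0\,\eta\,\eps_0=p.
\]
For $y=p\varphi_0$, this yields a chain from $y\lambda_{0,z}$ to $y$ of the kind forbidden by Lemma~\ref{L:Path}(ii). Hence $z$ acts nontrivially.
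\end{proof}

\section{Undecidability and the quasivariety $\BQ(\BIF)$}\label{S:Quasiv}

Lemma~\ref{L:MR} and Propositions~\ref{P:Strong}, \ref{P:Weak}, \ref{P:Build}, and~\ref{P:Extract} combine into the following statement.

\begin{theorem}\label{T:Equiv}
For $G$, $z$, and $\cS$ as in Section~\textup{\ref{S:Group}}, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $z\neq1$ in some finite quotient of $G$.
\item[(ii)] $L(\cS)$ has a $\seq{\vee,\wedge,0,1,\at}$-embedding into a member of $\BIF$.
\item[(iii)] $L(\cS)$ has a lattice embedding into a member of $\BIF$.
\end{enumerate}
\end{theorem}

We use the theorem of Slobodskoi \cite{Sl} in the form recorded in \cite[Theorem~2.1]{BW}: \emph{there is a finitely presented group $G_0$ such that the set of words with nontrivial image in some finite quotient of $G_0$ is not recursive.}

\begin{theorem}\label{T:Main}
It is undecidable whether a finite \jsd\ lattice embeds into a finite, atomistic, biatomic, \jsd\ lattice. This remains so if the embedding is required to preserve any of $0$, $1$, and atoms.
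\end{theorem}

\begin{proof}
Let $g$ be a word in the generators of $G_0$. Form $G$ from $G_0$ by adding a generator $y$ and the relations $y^2=z^2=1$, where $z=yg^{-1}yg$. If $g$ is trivial in every finite quotient of $G_0$, then $z$ is trivial in every finite quotient of $G$. Suppose that $g\neq1$ in a finite quotient $\Gamma$ of $G_0$. Map $G$ to the wreath product $(\mathbb Z/2\mathbb Z)^\Gamma\rtimes\Gamma$ by sending $y$ to a standard basis vector. Then $z$ goes to the sum of two distinct basis vectors, which has order $2$.

A triangular presentation of $G$ is obtained effectively. Take as letters $1$, the generators, the nonempty prefixes of the relators and of the word $z$, and formal inverses. To the obligatory triples add $(p,x,\overline{px})$ for each prefix $px$, where the empty prefix is read as $1$, and $(p,1,1)$ for each relator $p$.

So $L(\cS)$ can be computed from $g$, and by Theorem~\ref{T:Equiv} each of the embedding problems is undecidable for finite lattices. Join-semidistributivity is decidable, and it is necessary for embeddability. Hence the problems remain undecidable for \jsd\ inputs.
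\end{proof}

\begin{corollary}\label{C:NoBasis}
There is no recursively enumerable set of first-order sentences that is satisfied, among finite lattices, exactly by the members of $\BQ(\BIF)$. In particular, $\BQ(\BIF)$ is not finitely based, and the set of quasi-identities valid in $\BIF$ is not recursively enumerable.
\end{corollary}

\begin{proof}
By \cite[Proposition~8.1]{AW}, a finite lattice belongs to $\BQ(\BIF)$ if{f} it embeds into a member of $\BIF$. These lattices can be enumerated. Given a set of sentences as in the statement, we could also enumerate the other finite lattices, by searching for a sentence that fails. This contradicts Theorem~\ref{T:Main}.
\end{proof}

\section{Atom-preserving embeddings}\label{S:Atoms}

The colors $b$, $c$, $b'$, $c'$ alone suffice to answer Problem~4 of \cite{AW}.

\begin{theorem}\label{T:NoAtom}
Some $0,1$-sublattice of a member of $\BIF$ has no atom-preserving lattice embedding into any member of $\BIF$.
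\end{theorem}

\begin{proof}
Let $S=\set{b,c,b',c'}$, where the compatible pairs of distinct colors are $b'\sim b$, $b\sim c$, and $c\sim c'$. The relations
\begin{align*}
R_b&=\set{t_1p,\,t_2p,\,t_1q},&R_{b'}&=\set{qt_2,\,t_1t_2,\,qp,\,t_1p,\,t_2p},\\
R_c&=\set{pq,\,t_2q},&R_{c'}&=\set{qt_1,\,t_2t_1,\,pt_1}
\end{align*}
form an $S$-system on $\set{t_1,t_2,p,q}$. Put $T=\set{t_1,t_2}$, $P=\set p$, and $Q=T\cup\set q$. Let $L$ consist of all $Z\in M(R)$ with $Z\cap Q\in\set{\es,T,Q}$. The $R_s$-predecessors of $p$ form one of the sets $\es$, $T$, $Q$, so $L$ is a $0,1$-sublattice of $M(R)$. It is $S$-full, and $T$ and $P$ are atoms of $L$.

Suppose that $L$ is embedded into $M\in\BIF$ and that $T$, $P\in\At M$. From $P\leq\hat c\vee Q$ we get an atom $y\leq Q$ of $M$ with $P\leq\hat c\vee y$. As $P\nleq\hat c\vee T$, we have $y\neq T$. Now $T\leq\hat b\vee P\leq\hat b\vee\hat c\vee y$, so Lemma~\ref{L:Split} gives $T\leq\hat d\vee y$ for some $d\in\set{b,c}$. Also $y\leq Q\leq\hat d'\vee T$. Hence $m\vee T=m\vee y$ for $m=\hat d\vee\hat d'$. So $T\leq m$, which is false in $L$.
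\end{proof}

The next construction will be used twice. Let $\cl$ be a closure operator on a finite set $J$, let $\Pi$ be a chain, and let $\tau$ assign a subset of $J$ to each point of $\Pi$. For $X\subseteq\Pi$ and $p\in\Pi$, put $X_p=\setm{x\in X}{x>p}$ and $\tau(X)=\bigcup_{x\in X}\tau(x)$. We say that $p$ \emph{depends on} $X$, if
\[
|X_p|\geq2\quad\text{and}\quad\tau(p)\subseteq\cl\tau(X_p).
\]
Let $\overline X$ consist of $X$ and all points that depend on $X$.

\begin{lemma}\label{L:Chain}
The map $X\mapsto\overline X$ is a closure operator. Its lattice $M(\Pi,\tau)$ of closed sets is algebraic and atomistic, and it is lower bounded if $\Pi$ is finite.
\end{lemma}

\begin{proof}
Let $p$ depend on $\overline X$. If $\overline X_p\neq X_p$, then some $q>p$ depends on $X$. So $|X_p|\geq2$ in any case. As $\tau(\overline X_p)\subseteq\cl\tau(X_p)$, the point $p$ depends on $X$. Thus we have a closure operator. Singletons are closed, and dependence is witnessed by finite subsets.

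Let $D$ denote join-dependency. If $\set p\mathrel D\set q$, then $p\neq q$ and $p\in\overline{Z\cup\set q}\setminus Z$ for some closed $Z$, whence $p<q$. By \cite[Corollary~2.39]{FJN}, a finite lattice is lower bounded if{f} it has no $D$-cycle.
\end{proof}

We now solve Problem~5 of \cite{AW}, and with it the lower bounded half of Problem~1. As in M.~Tischendorf's atomistic embedding \cite{Ti}, we start from a closure operator on the join-irreducible elements that retains the minimal join covers.

\begin{theorem}\label{T:LB}
Every finite lower bounded lattice $L$ has a $\seq{\vee,\wedge,0,1,\at}$-embedding into a finite, atomistic, biatomic, lower bounded lattice.
\end{theorem}

\begin{proof}
Let $J$ be the set of join-irreducible elements of $L$, and put $J(a)=J\cap[0,a]$. Choose a linear ordering $\preceq$ of $J$ such that $e\mathrel Df$ implies $e\prec f$. The formula
\[
\cl U=\Bigl\{e\in J\Bigm|e\leq\bigvee\setm{f\in U}{f\succeq e}\Bigr\}
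\]
defines a closure operator for which each $J(a)$ is closed. Every nontrivial join cover of $e\in J$ refines to a minimal one, and $e\mathrel Df$ for each member $f$ of the latter, see \cite[Chapter~II]{FJN}. Hence
\begin{equation}\label{Eq:Jab}
\cl(J(a)\cup J(b))=J(a\vee b).
\end{equation}
Let $\Pi$ be the set of nonempty subsets of $J$, where $x<y$ if{f} $x\neq y$ and the $\preceq$-least element of their symmetric difference lies in $x$. Note that $y\subseteq x$ implies $x\leq y$. Put $\tau(x)=x$ and $M=M(\Pi,\tau)$.

The map $\psi(a)=\setm{x\in\Pi}{x\subseteq J(a)}$ from $L$ to $M$ is one-to-one and preserves meets, $0$, $1$, and atoms. Let $p\in\psi(a\vee b)\setminus(\psi(a)\cup\psi(b))$. The singletons $\set f$ with $f\in J(a)\cup J(b)$ and $f\succeq\min p$ are greater than $p$. By \eqref{Eq:Jab}, the closure of their union contains $p$. There are at least two of them, since $p$ is contained in neither $J(a)$ nor $J(b)$. So $\psi$ preserves joins.

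To prove that $M$ is biatomic, let $X^1$, $X^2\in M$ and $p\in(X^1\vee X^2)\setminus(X^1\cup X^2)$. Both sets $X^k_p$ are nonempty; put $U_k=\bigcup X^k_p$. If $X^k_p$ is a singleton, let $q_k$ be its element. Otherwise $p\nsubseteq U_k$, because $p\notin X^k$. In that case let $i$ be the $\preceq$-least element of $p\setminus U_k$, and put
\[
q_k=\setm{e\in p}{e\prec i}\cup\setm{e\in U_k}{e\succ i}\subseteq U_k.
\]
Let $x\in X^k_p$. The first element $j$ at which $x$ and $p$ differ lies in $p$, and $j\preceq i$. If $j\prec i$, then $x>q_k$. If $j=i$, then $x\subseteq q_k$. So $q_k$ is nonempty and $p<q_k\leq x$ for all $x\in X^k_p$. It follows that $q_k\in X^k$.

In both cases, if $e\in p\setminus q_k$, then $q_k$ contains every $f\in U_k$ with $f\succeq e$. Hence $p\subseteq\cl(U_1\cup U_2)$ implies that $p\subseteq\cl(q_1\cup q_2)$. If $q_1=q_2$, then $p\subseteq\cl U_k$ for both $k$. This forces $X^1_p=X^2_p=\set{q_1}$, whereas $p$ depends on $X^1\cup X^2$. So $q_1\neq q_2$, and $p\in\overline{\set{q_1,q_2}}$.
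\end{proof}

For the other half of Problem~1 we need a way to make a convex geometry atomistic. In a finite convex geometry, write $[z]=\cl\set z$. An \emph{apex} of a set $X$ is a point $z\in X$ with $X\subseteq[z]$. By anti-exchange, the apex is unique if it exists, and $[z]\setminus\set z$ is closed. Put
\[
\cl'X=\begin{cases}\cl(X\setminus\set z)\cup\set z&(\text{if $X$ has apex $z$}),\\ \cl X&(\text{if $X$ has no apex}).\end{cases}
\]

\begin{lemma}\label{L:Atomize}
Suppose that for all closed $X_1$, $X_2$ and all $p\in\cl(X_1\cup X_2)\setminus(X_1\cup X_2)$, there are $q_k\in X_k$ with $p\in\cl\set{q_1,q_2}$. Then $\cl'$ is a closure operator with closed singletons, and its lattice of closed sets belongs to $\BIF$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $\cl$-closed sets, and let $M$ consist of $K$ and all sets $Z\cup\set z$ with $Z\in K$ and $Z\subseteq[z]$. If $X$ is contained in such a set $Z\cup\set z$, then $X\subseteq Z$ or $z$ is the apex of $X$. So $\cl'X$ is the least member of $M$ containing $X$. Thus $\cl'$ is a closure operator, and singletons are closed. A member of $M\setminus K$ has the form $Z\cup\set z$ with $Z\in K$ and $Z\subsetneq[z]\setminus\set z$, so it has a one-point extension in $M$. Hence $M$ is \jsd.

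Let $X_1$, $X_2\in M$ and $p\in\cl'(X_1\cup X_2)\setminus(X_1\cup X_2)$. We find $q_k\in X_k$ with $p\in\cl'\set{q_1,q_2}$.

Suppose first that $p\notin\cl X_1\cup\cl X_2$. Using only that $p\in\cl(X_1\cup X_2)$, we get $q_k\in\cl X_k$ with $p\in\cl\set{q_1,q_2}$. If $X_k\notin K$, replace $q_k$ by the apex of $X_k$. Then $q_k\in X_k$, and $\set{q_1,q_2}$ has no apex because $p\notin[q_1]\cup[q_2]$. So $p\in\cl'\set{q_1,q_2}$.

Now suppose, say, that $p\in\cl X_1$. Then $X_1$ has an apex $z$, the set $Z=X_1\setminus\set z$ belongs to $K$, and $p\in[z]$. If there is $x\in X_2\setminus[z]$, then $p\in\cl'\set{z,x}$. Otherwise $z$ is the apex of $X_1\cup X_2$, so $p\in\cl(Z\cup Y)$, where $Y=X_2\cap([z]\setminus\set z)\in M$. If $p\notin\cl Y$, the previous paragraph applies to $Z$ and $Y$. If $p\in\cl Y$, then $Y$ has an apex $y$, and $p\in[y]\subseteq\cl'\set{z,y}$.
\end{proof}

\begin{theorem}\label{T:Restr}
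Every finite, atomistic, \jsd\ lattice $L$ has a $\seq{\vee,0,\at}$-embedding into a member of $\BIF$.
\end{theorem}

\begin{proof}
We use the representation by linear orderings from \cite{EJ}. Let $I$ be the set of maximal chains of $L$. Each $i\in I$ acquires the atoms one at a time, and so orders them linearly by a relation $\leq_i$. For $p\in\At L$ and $X\subseteq\At L$, we have $p\leq\bigvee X$ if{f} for each $i$ there is $q\in X$ with $p\leq_iq$.

Let $\Pi$ be the set of pairs $(p,T)$ with $p\in\At L$ and $\es\neq T\subseteq I$. Say that $(q,U)$ \emph{dominates} $(p,T)$ \emph{at} $i\in T\cap U$, if either $p<_iq$, or $p=q$ and $U\subseteq T$. For fixed $i$, this is a partial ordering of the pairs whose second entry contains $i$. Let $\cl X$ be the set of pairs $(p,T)$ that are dominated at each $i\in T$ by some member of $X$. This is a closure operator.

Let $Z$ be closed and let $\alpha$, $\beta\notin Z$ each lie in the closure of $Z$ and the other one. Choose $i$ in the second entry of $\alpha$ at which no member of $Z$ dominates $\alpha$. Then $\beta$ dominates $\alpha$ at $i$, so no member of $Z$ dominates $\beta$ at $i$. Hence $\alpha$ dominates $\beta$ at $i$, and $\alpha=\beta$. This proves anti-exchange.

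Let $X_1$, $X_2$ be closed and let $(p,T)\in\cl(X_1\cup X_2)\setminus(X_1\cup X_2)$. Let $T_k$ be the set of $i\in T$ at which a member of $X_k$ dominates $(p,T)$. Then $T=T_1\cup T_2$ and both $T_k$ are nonempty. If $(p,U)\in X_k$ and $U\subseteq T$, then $U\subseteq T_k$. Hence $(p,T_k)\in X_k$, while $(p,T)\in\cl\set{(p,T_1),(p,T_2)}$. So Lemma~\ref{L:Atomize} applies.

Identify $p\in\At L$ with $(p,I)$. For $X\subseteq\At L$, the atoms of $L$ in $\cl X$ are exactly those below $\bigvee X$. In particular, $X$ has an apex only if it is a singleton, so the same description holds for $\cl'X$. Therefore $a\mapsto\cl'([0,a]\cap\At L)$ is the required embedding.
\end{proof}

\section{The quasi-identity $\theta$ in well-founded algebraic lattices}\label{S:Theta}

The quasi-identity $\theta$ of \cite{AW} asserts that $u\leq a$ follows from
\begin{gather*}
u\leq a\vee b\vee v,\qquad v\leq a\vee c\vee u,\qquad(a\vee u)\wedge(b\vee c)\leq a,\\
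(a\vee b)\wedge(a\vee u)=(a\vee c)\wedge(a\vee v)=(a\vee u)\wedge(a\vee v)=a.
\end{gather*}
Algebraic lattices are complete and upper continuous, so the following result answers both parts of Problem~6 of \cite{AW}.

\begin{theorem}\label{T:Theta}
There is an algebraic, well-founded, atomistic, biatomic, \jsd\ lattice in which $\theta$ fails.
\end{theorem}

Let $J=\set{b,c,d,A,B,C,U,V}$. Let $K$ be the set of all $Z\subseteq J$ that contain $d$ whenever they contain $b$ and $c$, and whose set of capitals is either empty or as in the following table.
\[
\begin{array}{l|l}
\text{small letters of }Z&\text{capitals of }Z\\ \hline
\text{none}&\text{any set containing }A\\
b\text{ only}&\set{A,C},\ \set{A,C,U},\ \set{A,C,U,V},\text{ or all five}\\
c\text{ only}&\set{A,B},\ \set{A,B,V},\ \set{A,B,V,U},\text{ or all five}\\
d\text{ among them}&\text{all five}
\end{array}
\]
Then $K$ is closed under intersection; let $\cl$ be its closure operator. The elements $\set A$, $\set b$, $\set c$, $\set{A,U}$, $\set{A,V}$, substituted for $a$, $b$, $c$, $u$, $v$, violate $\theta$ in $K$.

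\begin{lemma}\label{L:K}
The lattice $K$ is \jsd.
\end{lemma}

\begin{proof}
It suffices to find, for each $Z\in K$, a generating set of $Z$ that is contained in $Z_1\cup Z_2$ whenever $Z=Z_1\vee Z_2$. Take the small letters of $Z$, omitting $d$ if $b$, $c\in Z$, and take $A$ if $A\in Z$. In the first row of the table, add all capitals of $Z$. In the second row, add the last of $U$, $V$, $B$ that lies in $Z$, if any. In the third row, do the same with $V$, $U$, $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Theta}}]
Let $\Pi$ be the chain $0<1<2<\dots<d<b<c$. Each small letter is its own \emph{type}, and the types of $0,1,2,\dots$ repeat the pattern $U,B,C,V,B,C,A$ periodically. Let $\tau(p)$ be the singleton of the type of $p$. By Lemma~\ref{L:Chain}, the lattice $M=M(\Pi,\tau)$ is algebraic and atomistic.

For $Z\in K$, let $\sigma(Z)\in M$ be the set of all points whose type lies in $Z$. For $X\subseteq\Pi$, let $\rho(X)$ consist of the small letters in $X$ and the types that occur infinitely often in $X$. Then $\tau(X_p)\supseteq\rho(X)$ for every number $p$, with equality for almost all $p$. If $\cl\rho(X)$ contains a capital, then $X$ is infinite. It follows that
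\begin{equation}\label{Eq:Fin}
\overline X\text{ is the union of }\sigma(\cl\rho(X))\text{ and a finite set}.
\end{equation}
Hence $\rho\colon M\to K$ is a lattice homomorphism and $\sigma\colon K\to M$ is a lattice embedding. In particular, $\theta$ fails in $M$. Along a descending chain of $M$, the value of $\rho$ is eventually constant, and then the chain stabilizes by \eqref{Eq:Fin}. So $M$ is well-founded.

Let $W=X\vee Y=X\vee Y'$ in $M$, and put $W'=X\vee(Y\cap Y')$. By Lemma~\ref{L:K}, $\rho(W)=\rho(W')$, so $W\setminus W'$ is finite. Suppose that it has a largest element $p$. Then $W_p=W'_p$, so $p$ does not depend on $W$. Hence $p\in(X\cup Y)\cap(X\cup Y')\subseteq W'$, a contradiction. So $M$ is \jsd.

Finally, let $X$, $Y\in M$ and $p\in(X\vee Y)\setminus(X\cup Y)$, and put $T=(X\cup Y)_p$. It suffices to show that $p$ depends on two points of $T$, because these cannot both lie in $X$ or both in $Y$. Suppose otherwise. The table shows that $p$ is then a number of type $U$ or $V$, and that $T$ contains $b$, $c$, and a number $y$. Moreover, $T$ contains neither $d$ nor any point of type $B$ or $C$. As $d\notin X\cup Y$, we may assume that $b\in X$ and $c\in Y$. The numbers $p+1$ and $p+2$ have types $B$ and $C$, so $y>p+2$. If $y\in Y$, then $p+1\in\overline{\set{c,y}}\subseteq Y$. If $y\in X$, then $p+2\in\overline{\set{b,y}}\subseteq X$. Both cases are impossible, so $M$ is biatomic.
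\end{proof}

\section{Open problems}

The lattices $L(\cS)$ are not atomistic, and our argument relies on the atom $\set t$ lying below all the elements $\set{t,C}$. So Theorem~\ref{T:Main} leaves the following question open.

\begin{problem}
Is embeddability into a member of $\BIF$ decidable for finite \emph{atomistic} lattices?
\end{problem}

The cancellation in Lemma~\ref{L:Cancel} uses finiteness, whereas $\theta$ needs only the ascending chain condition.

\begin{problem}
Suppose that a finite lattice embeds into a n{\oe}therian, atomistic, biatomic, \jsd\ lattice. Does it embed into a finite one?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ad} K.\,V. Adaricheva, \emph{Two embedding theorems for lower bounded lattices}, Algebra Universalis \textbf{36} (1996), 425--430.

\bibitem{AGT} K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov, \emph{Join-semidistributive lattices and convex geometries}, Adv. Math. \textbf{173} (2003), 1--49.

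\bibitem{AW} K.\,V. Adaricheva and F. Wehrung, \emph{Embedding finite lattices into finite biatomic lattices}, Order \textbf{20} (2003), 31--48; arXiv:math/0501364.

\bibitem{BW} M.\,R. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874; arXiv:1401.2273.

\bibitem{EJ} P.\,H. Edelman and R.\,E. Jamison, \emph{The theory of convex geometries}, Geom. Dedicata \textbf{19} (1985), 247--270.

\bibitem{FJN} R. Freese, J. Je\v{z}ek, and J.\,B. Nation, \emph{Free Lattices}, Mathematical Surveys and Monographs \textbf{42}, Amer. Math. Soc., Providence, 1995.

\bibitem{HKMST} T.\,E. Hall, S.\,I. Kublanovskii, S. Margolis, M.\,V. Sapir, and P.\,G. Trotter, \emph{Algorithmic problems for finite groups and finite $0$-simple semigroups}, J. Pure Appl. Algebra \textbf{119} (1997), 75--96.

\bibitem{He} C. Herrmann, \emph{On the equational theory of finite modular lattices}, arXiv:2406.04237.

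\bibitem{HJ} R. Hirsch and M. Jackson, \emph{Undecidability of representability as binary relations}, J. Symbolic Logic \textbf{77} (2012), 1211--1244.

\bibitem{Sl} A.\,M. Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika \textbf{20} (1981), 207--230.

\bibitem{Ti} M. Tischendorf, \emph{The representation problem for algebraic distributive lattices}, Ph.D. thesis, TH Darmstadt, 1992.

\end{thebibliography}

\end{document}
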